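\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\ag}{\mathrm{ag}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Squares with a Two-Row or Hook Shape]{Symmetric and Exterior Squares with a Two-Row or Hook Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute how often an irreducible representation $M^\lambda$ of a symmetric group occurs in the symmetric and in the exterior square of $M^\mu$, provided that one of $\lambda$ and $\mu$ has at most two rows or is a hook. For two-row $\lambda$ and arbitrary $\mu$ the answer is a combinatorial rule without subtractions.
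\end{abstract}

\maketitle

\section{Introduction}

We work in characteristic zero, and write $M^\lambda$ for the irreducible representation of $\SSS_n$ labelled by $\lambda\vdash n$. Let $\sg(\mu,\lambda)$ and $\ag(\mu,\lambda)$ be the multiplicities of $M^\lambda$ in $\Sym^2(M^\mu)$ and in $\Lambda^2(M^\mu)$. Their sum is the Kronecker coefficient $g(\mu,\mu,\lambda)$. Where this is known, it remains to find
\[
\tau(\mu,\lambda)=\sg(\mu,\lambda)-\ag(\mu,\lambda).
\]
M\'esz\'aros and Wolosz \cite{MW} solved the problem when $\mu$ is a hook. Here either of the two diagrams may be a hook or have at most two rows, and the other one is unrestricted.

The statement needs some notation. Let $L_e$ be the irreducible $\mathrm{SL}_2$-module of dimension $e+1$. For a partition $\nu$ put $Q_i(\nu)=\sum_j\min(i,\nu_j)$. A \emph{configuration} for $\mu$ is a sequence $\kappa=(\kappa^a)_{a\in\mathbb Z}$ of partitions with
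\[
|\kappa^a|=n_a:=\sum_{i>|a|}\mu_i .
\]
Its \emph{mirror image} is $\bar\kappa=(\kappa^{-a})_{a\in\mathbb Z}$. Let $m^a_i$ be the number of parts of $\kappa^a$ equal to $i$, and set
\begin{equation}\label{eq:vacancy}
P^a_i=Q_i(\kappa^{a-1})-2Q_i(\kappa^a)+Q_i(\kappa^{a+1})+3i\,\delta_{a,0}.
\end{equation}
We call $\kappa$ \emph{admissible} if $P^a_i\ge0$ whenever $m^a_i>0$. In that case we define
\[
H^a_\kappa=\bigotimes_{i:\,m^a_i>0}\Sym^{m^a_i}\big(L_{P^a_i}\big),\qquad
H^{\pm}_\kappa=\bigotimes_{\pm a>0}H^a_\kappa,\qquad
H_\kappa=H^-_\kappa\otimes H^0_\kappa\otimes H^+_\kappa .
\]
Finally, $\alpha'$ is the transpose of $\alpha$, $d(\alpha)$ is its number of diagonal boxes, and $c^\mu_{\alpha\beta}$ is a Littlewood--Richardson coefficient.

\begin{thm}\label{thm:main}
Let $\lambda,\mu\vdash n$.
\begin{enumerate}
\item Suppose that $\lambda=(n-k,k)$, and let $F\in\{\Sym^2,\Lambda^2\}$. The multiplicity of $M^\lambda$ in $F(M^\mu)$ equals the multiplicity of $L_{n-2k}$ in
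\begin{equation}\label{eq:main}
\bigoplus_{\{\kappa,\bar\kappa\},\ \kappa\ne\bar\kappa}H_\kappa\ \oplus\ \bigoplus_{\kappa=\bar\kappa}H^0_\kappa\otimes F(H^+_\kappa).
\end{equation}
Both sums run over admissible configurations for $\mu$, and the first has one term for each unordered pair.

\item Suppose that $\lambda=(n-m,1^m)$. Then
\[
\tau(\mu,\lambda)=\sum_{\alpha=\alpha',\ |\alpha|\le m}(-1)^{m+\frac{|\alpha|+d(\alpha)}2}\sum_\beta c^\mu_{\alpha\beta}.
\]

\item Suppose that $\mu=(\mu_1,\mu_2)$, and put $w=\mu_1-\mu_2+1$ and
\[
N(x,y,z)=\operatorname{sgn}(z)\max\Big(0,\ \tfrac12\min\big(x+y,|z|+w\big)-\tfrac12\max\big(|x-y|,\big||z|-w\big|\big)\Big).
\]
If $\lambda$ has more than four rows, then $\tau(\mu,\lambda)=0$. Otherwise let $l_i=\lambda_i+4-i$ for $1\le i\le4$, and let $\iota$ count the pairs $i<j$ with $l_i$ odd and $l_j$ even. Then $\tau(\mu,\lambda)$ equals
\begin{itemize}
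\item $0$, if all the $l_i$ have the same parity,
\item $-(-1)^\iota N\big(\frac{a-b}2,\frac{b-c}2,\frac{a-c}2\big)$, if exactly three of them, $a>b>c$, have the same parity,
\item $(-1)^\iota N\big(\frac{a-a'}2,\frac{b-b'}2,\frac{a+a'-b-b'}2\big)$, if two of them, $a>a'$, are even and two of them, $b>b'$, are odd.
\end{itemize}

\item Suppose that $\mu=(n-k,1^k)$. Then $\tau(\mu,\lambda)$ equals
\begin{itemize}
\item $(-1)^{d_1/2}\gamma$, if $\lambda=(q,p,2^{d_2},1^{d_1})$ with $q\ge p\ge2$ and $d_1$ even, where $\gamma$ is $2$, $1$ or $0$ according as $|2k+1-n|$ is less than, equal to or greater than $q-p+1$,
\item $(-1)^{\lfloor m/2\rfloor}$, if $\lambda=(n-m,1^m)$ with $m\le2\min(k,n-1-k)$,
\item $0$ in all other cases.
\end{itemize}
\end{enumerate}
\end{thm}

Part (1) is the main result, and Corollary \ref{cor:rule} turns it into a count of combinatorial objects. In parts (2)--(4) the two multiplicities are $\frac12(g\pm\tau)$, where $g$ is given by Blasiak \cite{Blasiak}, by Remmel and Whitehead \cite{RW} (see also \cite{Rosas}), and by Remmel \cite{Remmel}, respectively. Part (4) is the main theorem of \cite{MW}. We give a short proof of it, but only parts (1)--(3) are claimed to be new. Since $M^\mu$ and $M^{\mu'}$ have the same symmetric and exterior squares, part (3) also covers two-column $\mu$. The formula in part (2) involves signs, and we do not obtain a subtraction-free rule for hook constituents.

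The closest work after \cite{MW} is that of Bessenrodt and Bowman \cite{BB}. Among two-row diagrams $\mu$ they treat the families $(k,k)$, $(k+1,k)$ and $(k+1,k-1)$. For arbitrary $\mu$ they determine the constituents with $n-\lambda_1$ small, locate the sign representation and its neighbour, and compare the total numbers of hook constituents in the two squares. Parts (1)--(3) treat all two-row constituents, each hook constituent, and all two-row squares.

For ordinary Kronecker coefficients, Lauda and Panova \cite{LP} recently gave a positive rule when one of the three diagrams has two rows. It rests on a formula of Kirillov \cite{Kirillov}, on the rigged configurations of \cite{KSS}, and on the trees of Pak, Panova and Swanson \cite{PPS}. Our configurations are theirs, and adding the two cases of part (1) recovers their expansion for $M^\mu\otimes M^\mu$. That expansion is an identity of polynomials, so it does not tell how the flip of the tensor factors acts. We determine this action by realizing the identity as a filtration of a vector space.

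\subsection{Example}

Take $\mu=(3,2,1)$. There are two admissible configurations. Both have $\kappa^{\pm1}=(2,1)$ and $\kappa^{\pm2}=(1)$, so both are their own mirror images. For $\kappa^0=(3,2,1)$ we find $H^0_\kappa=L_1\otimes L_2\otimes L_3$ and $H^+_\kappa=L_0$. For $\kappa^0=(2,2,2)$ we find $H^0_\kappa=L_0$ and $H^+_\kappa=L_1$. Thus \eqref{eq:main} is $L_6\oplus2L_4\oplus3L_2\oplus L_0$ for the symmetric square and $L_0$ for the exterior square. Part (2) gives $\tau=1,2,-2,-2,0,1$ for $m=0,\dots,5$. The results are collected in Table \ref{tab:example}.

\begin{table}[h]
\centering
\begin{tabular}{l||c|c|c}
$\lambda$ & $(M^\mu)^{\otimes2}$ & $\Sym^2(M^\mu)$ & $\Lambda^2(M^\mu)$\\ \hline\hline
$(6)$ & 1&1&0\\
$(5,1)$ & 2&2&0\\
$(4,2)$ & 3&3&0\\
$(3,3)$ & 2&1&1\\ \hline
$(4,1^2)$ & 4&1&3\\
$(3,1^3)$ & 4&1&3\\
$(2,1^4)$ & 2&1&1\\
$(1^6)$ & 1&1&0
\end{tabular}
\caption{Two-row and hook constituents for $\mu=(3,2,1)$}\label{tab:example}
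\end{table}

\subsection{Idea of the proof}

All two-row multiplicities of $M^\mu\otimes M^\mu$ are recorded by one graded vector space $W$. We realize $W$ as a space of rational functions whose variables are colored by integers. One copy of $M^\mu$ uses the positive colors and the other uses the negative ones, so the flip exchanges the colors $a$ and $-a$.

A configuration prescribes a way of setting variables of the same color equal to each other. The vanishing of these specializations defines a filtration of $W$ which is stable under the flip. By counting zeros and poles we embed each layer into a sum of spaces $H_\kappa$, and a dimension count shows that these embeddings are onto. The flip is then visible in each layer.

The rational functions are the weight functions of Schechtman and Varchenko \cite{SV}. Filtering by collisions of variables is an idea of Feigin and Stoyanovsky \cite{FS}, which Ardonne and Kedem \cite{AK} applied to fusion products. We prove all the properties of these constructions that we use.

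Parts (2)--(4) come from a classical ring homomorphism of symmetric functions. In part (3) it leads to $s_\lambda(v,v^{-1},1,-1)$, whose factorization into three terms is due to Mar\'in \cite{Marin}.

\subsection{Explicit multiplicities}

Put $e*e'=\{|e-e'|,|e-e'|+2,\dots,e+e'\}$. Let $b(m,P,e)$ be the multiplicity of $L_e$ in $\Sym^m(L_P)$. It can be read off a Gaussian binomial coefficient, and it counts a set of marked trees by \cite{PPS}. A \emph{walk} for $\bigotimes_{j=1}^s\Sym^{m_j}(L_{P_j})$ is a sequence $x$ of integer triples $(e_j,c_j,h_j)$, $1\le j\le s$, with
\[
1\le c_j\le b(m_j,P_j,e_j),\qquad h_j\in h_{j-1}*e_j,\qquad h_0=0 .
\]
Its \emph{height} is $\hgt(x)=h_s$. We order the factors of $H^-_\kappa$, $H^0_\kappa$ and $H^+_\kappa$ lexicographically by $(|a|,i)$.

Let $\mathcal T(\mu,k)$ be the set of tuples $(\kappa,x^-,x^0,x^+,h)$ in which $\kappa$ is admissible, $x^-,x^0,x^+$ are walks for $H^-_\kappa,H^0_\kappa,H^+_\kappa$, and
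\[
h\in\hgt(x^-)*\hgt(x^+),\qquad n-2k\in h*\hgt(x^0).
\]
This set carries the involution $(\kappa,x^-,x^0,x^+,h)\mapsto(\bar\kappa,x^+,x^0,x^-,h)$.

\begin{cor}\label{cor:rule}
Let $\mu\vdash n$ and $\lambda=(n-k,k)$. Then $\sg(\mu,\lambda)$ (resp.\ $\ag(\mu,\lambda)$) is the sum of
\begin{itemize}
\item the number of two-element orbits in $\mathcal T(\mu,k)$, and
\item the number of fixed points with $2\hgt(x^+)-h\equiv0$ (resp.\ $2$) modulo $4$.
\end{itemize}
In particular, both functions belong to $\#\mathsf P$ when $\mu$ and $k$ are given in unary.
\end{cor}

\begin{cor}\label{cor:odd}
If $n$ is odd, then $\sg(\mu,\lambda)\ge\ag(\mu,\lambda)$ for every $\mu\vdash n$ and every $\lambda\vdash n$ with at most two rows.
\end{cor}

\subsection{Outline of the article}

Section \ref{sec:prelim} defines $W$, computes its dimension in terms of configurations, and recalls the homomorphism of symmetric functions. Section \ref{sec:tworow} constructs the filtration (Proposition \ref{prop:iso}). Section \ref{sec:traces} evaluates the generating functions needed for the other three parts (Proposition \ref{prop:traces}), and ends with the proofs of the theorem and its corollaries.

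\section{Preliminaries}\label{sec:prelim}

The $M^\lambda$ are defined and absolutely irreducible over $\mathbb Q$, so we may work over $\mathbb C$. We use the notation of \cite{Macdonald} for symmetric functions. Put
\[
\langle a\rangle=v^a-v^{-a},\qquad [a]=[a]_v=\langle a\rangle/\langle1\rangle .
\]
If a vector space is graded by integer \emph{weights}, then $\ch$ denotes the generating function of its weights in the variable $v$. For instance $\ch L_e=[e+1]$. Throughout, $r$ is the number of rows of $\mu$.

\subsection{The multiplicity space}

Let $\mathcal P$ be the span of the squarefree monomials in $z_1,\dots,z_n$, and let
\[
W=\big(M^\mu\otimes M^\mu\otimes\mathcal P\big)^{\SSS_n}.
\]
We write $W_k$ for its part of degree $k$ in the $z_j$, and give it the weight $2k-n$. The flip $T$ of the two factors $M^\mu$ acts on each $W_k$.

The degree $k$ part of $\mathcal P$ is the permutation module on $k$-subsets. By Young's rule it is the sum of the $M^{(n-j,j)}$ with $j\le\min(k,n-k)$. All representations of $\SSS_n$ are self-dual, hence
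\begin{equation}\label{eq:chW}
\begin{aligned}
\ch\ker(T-1)&=\sum_{j\le n/2}\sg\big(\mu,(n-j,j)\big)\ch L_{n-2j},\\
\ch\ker(T+1)&=\sum_{j\le n/2}\ag\big(\mu,(n-j,j)\big)\ch L_{n-2j}.
\end{aligned}
\end{equation}
By Frobenius reciprocity, $\dim W_k$ is the dimension of the space of endomorphisms of $M^\mu$ as an $\SSS_k\times\SSS_{n-k}$-module. Therefore
\begin{equation}\label{eq:dimW}
\dim W=\sum_{\alpha,\beta}\big(c^\mu_{\alpha\beta}\big)^2 .
\end{equation}

\subsection{Counting configurations}

The following is \cite[Thm.\ 2.10]{KSS} at $q=1$, for three equal rectangles and with all diagrams transposed.

\begin{thm}[Kirillov, Schilling, Shimozono]\label{thm:KSS}
Let $R=(n^r)$ and $\Theta\vdash3nr$. Consider the sequences of partitions $\nu^{(0)}=\emptyset,\nu^{(1)},\nu^{(2)},\dots$ such that, for all $k,i\ge1$,
\[
|\nu^{(k)}|=\sum_{j>k}\Theta_j-3n\max(r-k,0)
\]
and
\[
P^{(k)}_i:=Q_i(\nu^{(k-1)})-2Q_i(\nu^{(k)})+Q_i(\nu^{(k+1)})+3\min(i,n)\,\delta_{k,r}\ge0 .
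\]
If $m^{(k)}_i$ is the number of parts $i$ in $\nu^{(k)}$, then
\[
\langle s_\Theta,s_R^3\rangle=\sum_\nu\prod_{k,i\ge1}\binom{P^{(k)}_i+m^{(k)}_i}{m^{(k)}_i}.
\]
\end{thm}

The next lemma is the ungraded form of Kirillov's identity, see \cite{Kirillov} and \cite[Thm.\ 5.3]{LP}. We include its derivation.

\begin{lem}\label{lem:dim}
We have $\dim W=\sum_\kappa\dim H_\kappa$, summed over the admissible configurations.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:KSS} to $\Theta=(3n-\mu_r,\dots,3n-\mu_1,\mu_1,\dots,\mu_r)$, and put $\kappa^a=\nu^{(r+a)}$. The size conditions become $|\kappa^a|=n_a$, and $P^{(r+a)}_i=P^a_i$ for $i\le n$.

Suppose that $P^{(k)}_i\ge0$ for every part $i$ of $\nu^{(k)}$. As a function of $i\ge0$, the number $P^{(k)}_i+2Q_i(\nu^{(k)})$ is concave and non-decreasing. Moreover, $Q_i(\nu^{(k)})$ is affine between consecutive parts of $\nu^{(k)}$, affine between $0$ and the least part, and constant beyond the largest part. Since $P^{(k)}_0=0$, it follows that $P^{(k)}_i\ge0$ for all $i$. So the sequences in the theorem are exactly the admissible configurations. As $\dim\Sym^m(L_P)=\binom{P+m}m$, we obtain $\sum_\kappa\dim H_\kappa=\langle s_\Theta,s_R^3\rangle$.

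The skew diagram $\Theta/R$ consists of $\theta=(2n-\mu_r,\dots,2n-\mu_1)$ and of $\mu$, and these two pieces share no row or column. For $\alpha\subseteq R$ let $\alpha^\vee=(n-\alpha_r,\dots,n-\alpha_1)$. The coproduct of $s_R$ is $\sum_{\alpha\subseteq R}s_{\alpha^\vee}\otimes s_\alpha$, hence
\[
\langle s_\Theta,s_R^3\rangle=\langle s_\theta s_\mu,s_R^2\rangle=\sum_{\alpha,\beta\subseteq R}c^\theta_{\alpha^\vee\beta^\vee}\,c^\mu_{\alpha\beta}.
\]
Dualizing $\mathrm{GL}_r$-modules and twisting by $\det^{2n}$ gives $c^\theta_{\alpha^\vee\beta^\vee}=c^\mu_{\alpha\beta}$. Since $\mu\subseteq R$, the sum agrees with \eqref{eq:dimW}.
\end{proof}

\subsection{Squaring permutations}

Let $\Phi$ be the ring endomorphism of symmetric functions with $\Phi(p_{2j-1})=p_{2j-1}$ and $\Phi(p_{2j})=p_j^2$. The following fact is classical, see for example \cite{ST}.

\begin{lem}\label{lem:Phi}
We have $\Phi(s_\lambda)=\sum_\mu\tau(\mu,\lambda)s_\mu$. For any symmetric function $f$, the value $\Phi(f)(x_1,x_2,\dots)$ is obtained by evaluating $f$ at the $x_i$ together with the $\pm\sqrt{x_ix_j}$, $i<j$.
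\end{lem}

\begin{proof}
Let $p_\sigma$ be the power sum indexed by the cycle type of $\sigma\in\SSS_n$. Squaring preserves the length of an odd cycle and splits an even cycle into two halves, so
\[
\Phi(p_\sigma)=p_{\sigma^2}=\sum_\mu\chi^\mu(\sigma^2)s_\mu .
\]
The character of $\Sym^2(M^\mu)$ minus that of $\Lambda^2(M^\mu)$ is $\sigma\mapsto\chi^\mu(\sigma^2)$. Multiplying by $\chi^\lambda(\sigma)/n!$ and summing over $\sigma$ gives the first claim. The second is immediate for $f=p_j$, and this suffices.
\end{proof}

\section{Two-Row Constituents}\label{sec:tworow}

For a configuration $\kappa$ take one variable $y^a_j$ for each part $\kappa^a_j$. We call $a$ its \emph{color} and $\kappa^a_j$ its \emph{size}. Let $\cH_\kappa$ be the space of polynomials in these variables which, for every $a$ and $i$, are symmetric in the variables of color $a$ and size $i$, and have degree at most $P^a_i$ in each of them. If $\kappa$ is not admissible, then $\cH_\kappa=0$.

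Give a homogeneous element of degree $d$ the weight $2d-\sum_{a,i}m^a_iP^a_i$. The symmetric polynomials in $m$ variables of degree at most $P$ in each form the $m$-th symmetric power of the space of one-variable polynomials of degree at most $P$. Hence for admissible $\kappa$ we may identify $\cH_\kappa$ with $H_\kappa$ as a graded space, factor by factor.

We write $T$ also for the renaming $y^a_j\mapsto y^{-a}_j$. It maps $\cH_\kappa$ onto $\cH_{\bar\kappa}$. The goal of this section is the following statement.

\begin{prop}\label{prop:iso}
There is a weight-preserving linear isomorphism $W\to\bigoplus_\kappa\cH_\kappa$ that commutes with $T$.
\end{prop}

We first embed $W$ into a field of rational functions. Then we show in Lemma \ref{lem:layer} that suitable specializations of these functions produce elements of $\cH_\kappa$. The degree of a rational function in a variable means the degree of its numerator minus that of its denominator.

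\subsection{Weight functions}

Introduce variables $t^a_j$ of color $a$, for $a\in\mathbb Z$ and $1\le j\le n_a$, where $t^0_j=z_j$. A \emph{chain system} $\pi$ is a sequence of injections $\pi_a:\{1,\dots,n_a\}\to\{1,\dots,n_{a-1}\}$, $1\le a<r$. Put
\[
\omega_\pi=\prod_{a=1}^{r-1}\prod_{j=1}^{n_a}\frac1{t^a_j-t^{a-1}_{\pi_a(j)}}.
\]
The injections link the variables of non-negative color into $n$ disjoint chains, one starting at each $z_j$. Exactly $n_{a-1}-n_a=\mu_a$ of the chains consist of $a$ variables. Placing $j$ in row $a$ when the chain of $z_j$ has $a$ variables, we obtain a tabloid of shape $\mu$, and every tabloid arises in this way.

For a tabloid $S$, let $\omega(S)$ be the sum of the $\omega_\pi$ over the chain systems with tabloid $S$. Extend $\omega$ linearly, and regard $M^\mu$ as the span of the polytabloids. The map $\omega$ is $\SSS_n$-equivariant when $\SSS_n$ permutes the $z_j$. Its values are symmetric in the variables of each positive color.

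\begin{lem}\label{lem:omega}
\begin{enumerate}
\item The $\omega(S)$ are linearly independent over the field generated by the variables of non-positive color.
\item For $u\in M^\mu$, the function $\omega(u)$ has degree at most $0$ in each $z_j$, and degree at most $-2$ in each variable of positive color.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) it is enough to show that the $\omega_\pi$ are independent. Each variable of color $r-1$ occurs in a single factor of $\omega_\pi$. By uniqueness of partial fractions in these variables, a linear relation splits into separate relations, one for each value of $\pi_{r-1}$. Cancel the factors with $a=r-1$ and repeat the argument for the colors $r-2,\dots,1$.

In (2) the bound for $z_j$ is clear. Fix $x=t^a_j$ with $a\ge1$. The degree of $\omega_\pi$ in $x$ is $-1$ if $x$ is the end of its chain, and $-2$ otherwise. In the first case, the coefficient of $x^{-1}$ in the expansion at $x=\infty$ is the function attached to the chain system obtained by deleting $x$.

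Deleting $x$ is a bijection from the chain systems with tabloid $S$ in which $x$ ends a chain, to the chain systems on the remaining variables whose tabloid arises from $S$ by moving one entry from row $a+1$ to row $a$. So the coefficient of $x^{-1}$ in $\omega(S)$ depends linearly on $\psi(S)$, the formal sum of the tabloids obtained by such a move.

It remains to see that $\psi$ annihilates polytabloids. The image of a polytabloid is a signed sum over pairs consisting of a column permutation and the column of the entry to be moved. Exchanging the entries in rows $a$ and $a+1$ of that column reverses the sign and leaves the resulting tabloid unchanged. Hence the sum is zero.
\end{proof}

Let $\omega^-$ be defined like $\omega$, with $t^{-a}_j$ in place of $t^a_j$. Applying Lemma \ref{lem:omega}(1) to $\omega$ and to $\omega^-$ shows that
\[
u\otimes u'\otimes f\longmapsto\omega(u)\,\omega^-(u')\,f
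\]
is injective on $M^\mu\otimes M^\mu\otimes\mathcal P$. We identify $W$ with its image. Then $T$ acts by $t^a_j\mapsto t^{-a}_j$, and every $f\in W$ has the following properties.
\begin{enumerate}
\item[(W1)] It is symmetric in the variables of each color.
\item[(W2)] Its degree in a variable of color $a$ is at most $\epsilon_a$, where $\epsilon_0=1$ and $\epsilon_a=-2$ for $a\ne0$.
\item[(W3)] It is a linear combination of products $\omega_\pi\omega^-_{\pi'}$ with coefficients in $\mathbb C[z_1,\dots,z_n]$.
\item[(W4)] If $f\in W_k$, then it is homogeneous of degree $k-\bar n$, where $\bar n=\sum_{a\ne0}n_a$.
\end{enumerate}

\subsection{Specializations}

For $\nu\vdash s$, let $\phi_\nu$ be the substitution in $s$ variables that replaces the first $\nu_1$ of them by $y_1$, the next $\nu_2$ by $y_2$, and so on.

\begin{lem}\label{lem:zeros}
Let $G$ be a symmetric polynomial in $s$ variables, with coefficients in a polynomial ring over $\mathbb C$, and let $\nu\vdash s$. Suppose that $\phi_\eta G=0$ for all $\eta\vdash s$ that are lexicographically larger than $\nu$. Then $\phi_\nu G$ is divisible by $\prod_{j<l}(y_j-y_l)^{2\nu_l}$.
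\end{lem}

\begin{proof}
Fix an index $j$ with $\nu_{j+1}>0$. Let $G_j$ arise from $G$ by substituting $y_1,\dots,y_j$ as in $\phi_\nu$ and keeping the other variables $x_1,\dots,x_u$. Up to the names of the variables, $G_j|_{x_1=y_j}$ is $\phi_\eta G$, where $\eta$ has the parts $\nu_1,\dots,\nu_{j-1},\nu_j+1$ and $u-1$ further parts equal to $1$. This partition is lexicographically larger than $\nu$, so $G_j|_{x_1=y_j}=0$.

Differentiating this identity with respect to $y_j$ and using the symmetry of $G$, we get
\[
(\nu_j+1)\,\frac{\partial G_j}{\partial x_1}\Big|_{x_1=y_j}=0 .
\]
Thus $(x_1-y_j)^2$ divides $G_j$, and by symmetry so does $\prod_i(x_i-y_j)^2$. Completing the substitution shows that $\prod_{l>j}(y_l-y_j)^{2\nu_l}$ divides $\phi_\nu G$. These products are coprime for different $j$.
\end{proof}

For a configuration $\kappa$, let $\phi_\kappa$ apply $\phi_{\kappa^a}$ to the variables of color $a$ for all $a$, with new variables $y^a_j$. It is defined on $W$, because by (W3) poles only occur between variables of different colors. Write $a\to b$ if $|a-b|=1$ and $|a|>|b|$, and set
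\[
A_\kappa=\prod_a\prod_{j<l}(y^a_j-y^a_l)^{2\min(\kappa^a_j,\kappa^a_l)},\qquad
B_\kappa=\prod_{a\to b}\prod_{j,l}(y^a_j-y^b_l)^{\min(\kappa^a_j,\kappa^b_l)} .
\]
Put $\Pi_\kappa=A_\kappa/B_\kappa$. Our choice of the order in the differences ensures that
\begin{equation}\label{eq:equivariance}
T\Pi_\kappa=\Pi_{\bar\kappa},\qquad T(\phi_\kappa f)=\phi_{\bar\kappa}(Tf)\quad(f\in W),
\end{equation}
with no signs.

\begin{lem}\label{lem:layer}
Let $f\in W_k$. Suppose that $\phi_{\kappa'}f=0$ whenever $\kappa'$ is obtained from $\kappa$ by replacing one partition by a lexicographically larger one of the same size. Then $E=\phi_\kappa f/\Pi_\kappa$ lies in the part of $\cH_\kappa$ of weight $2k-n$.
\end{lem}

\begin{proof}
First we show that $E$ is a polynomial. The maps in a chain system are injective. So for $a\to b$, the denominator of $\phi_\kappa(\omega_\pi\omega^-_{\pi'})$ contains $y^a_j-y^b_l$ at most $\min(\kappa^a_j,\kappa^b_l)$ times. By (W3), $B_\kappa\,\phi_\kappa f$ is a polynomial.

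Let $D=\prod_{a\to b}\prod_{j,l}(t^a_j-t^b_l)$. Then $G=Df$ is a polynomial, symmetric in each color. For a given $a$, specialize all the other colors according to $\kappa$, and apply Lemma \ref{lem:zeros} to the color $a$. Doing this for every $a$ shows that $A_\kappa$ divides $\phi_\kappa G$. Now
\[
\phi_\kappa D\cdot B_\kappa\,\phi_\kappa f=B_\kappa\,\phi_\kappa G,
\]
and $\phi_\kappa D$ is nonzero and coprime to $A_\kappa$. Hence $A_\kappa$ divides $B_\kappa\,\phi_\kappa f$, and $E$ is a polynomial.

Both $\phi_\kappa f$ and $\Pi_\kappa$ are symmetric in variables of equal color and size, so the same holds for $E$.

Next let $y$ have color $a$ and size $i$, and let $\delta$ be the degree of $D$ in one variable of color $a$. By (W2), $G$ has degree at most $\delta+\epsilon_a$ in each such variable. So $\deg_y\phi_\kappa G\le i(\delta+\epsilon_a)$, while $\deg_y\phi_\kappa D=i\delta$. This gives $\deg_y\phi_\kappa f\le i\epsilon_a$. On the other hand, by \eqref{eq:vacancy},
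\begin{equation}\label{eq:degPi}
\deg_y\Pi_\kappa=2\big(Q_i(\kappa^a)-i\big)-Q_i(\kappa^{a-1})-Q_i(\kappa^{a+1})=i\epsilon_a-P^a_i .
\end{equation}
Therefore $\deg_yE\le P^a_i$, and $E\in\cH_\kappa$.

Finally, every linear factor of $\Pi_\kappa$ involves two variables. Summing \eqref{eq:degPi} over all $y$ gives
\[
2\deg\Pi_\kappa=n-2\bar n-\sum_{a,i}m^a_iP^a_i .
\]
By (W4), $E$ is homogeneous of degree $k-\bar n-\deg\Pi_\kappa$. Its weight is thus $2k-n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:iso}}

Number the partitions of each integer by $0,1,2,\dots$ in increasing lexicographic order, and let $\rho(\kappa)$ be the sum of the numbers of the $\kappa^a$. Then $\rho(\bar\kappa)=\rho(\kappa)$. Define
\[
W^{(s)}=\{f\in W\mid\phi_\kappa f=0\text{ for all }\kappa\text{ with }\rho(\kappa)>s\}.
\]
These subspaces are graded, increase with $s$, and equal $W$ for large $s$. They are stable under $T$ by \eqref{eq:equivariance}. Also $W^{(-1)}=0$, because $\phi_\kappa$ only renames the variables when all parts of $\kappa$ are $1$.

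Replacing one partition of $\kappa$ by a lexicographically larger one increases $\rho$. So Lemma \ref{lem:layer} provides a weight-preserving map
\[
W^{(s)}\longrightarrow\bigoplus_{\rho(\kappa)=s}\cH_\kappa,\qquad f\longmapsto\big(\phi_\kappa f/\Pi_\kappa\big)_\kappa .
\]
Its kernel is $W^{(s-1)}$, and it commutes with $T$ by \eqref{eq:equivariance}. Taking all $s$ together, we get an injection
\[
\bigoplus_sW^{(s)}/W^{(s-1)}\longrightarrow\bigoplus_\kappa\cH_\kappa ,
\]
which is bijective by Lemma \ref{lem:dim}. Since $T^2=1$ and the characteristic is zero, the left hand side is isomorphic to $W$ as a graded space with an action of $T$. \qed

\section{Hook Constituents, Two-Row Squares and Hook Squares}\label{sec:traces}

The other three parts of Theorem \ref{thm:main} will be obtained by comparing coefficients in the following identities. In (2) we use the notation $l_i,\iota,a,b,c,a',b'$ of Theorem \ref{thm:main}(3).

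\begin{prop}\label{prop:traces}
\begin{enumerate}
\item For all $j\ge0$,
\[
\Phi(h_j)=\sum_{\beta\vdash j}s_\beta,\qquad
\Phi(e_j)=\sum_{\alpha=\alpha'\vdash j}(-1)^{\frac{j-d(\alpha)}2}s_\alpha .
\]
\item Let $\lambda\vdash n$. The sum $\sum_{\mu=(\mu_1,\mu_2)}\tau(\mu,\lambda)[\mu_1-\mu_2+1]$ is zero if $\lambda$ has more than four rows. Otherwise, in the three cases of Theorem \ref{thm:main}(3), it equals respectively
\[
0,\qquad-(-1)^\iota\big[\tfrac{a-b}2\big]\big[\tfrac{b-c}2\big]\big[\tfrac{a-c}2\big],\qquad
(-1)^\iota\big[\tfrac{a-a'}2\big]\big[\tfrac{b-b'}2\big]\big[\tfrac{a+a'-b-b'}2\big].
\]
\item Let $\lambda\vdash n$ be different from a hook. If $\lambda=(q,p,2^{d_2},1^{d_1})$ with $q\ge p\ge2$ and $d_1$ even, then
\[
\sum_k\tau\big((n-k,1^k),\lambda\big)t^k=(-1)^{\frac{d_1}2}\,t^{\frac{n-2-q+p}2}(1+t)(1+t+\dots+t^{q-p}).
\]
Otherwise the left hand side is zero.
\end{enumerate}
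\end{prop}

\subsection{Proof of Proposition \ref{prop:traces}}

(1) By Lemma \ref{lem:Phi},
\begin{align*}
\sum_j\Phi(h_j)t^j&=\prod_i(1-tx_i)^{-1}\prod_{i<l}(1-t^2x_ix_l)^{-1},\\
\sum_j\Phi(e_j)t^j&=\prod_i(1+tx_i)\prod_{i<l}(1-t^2x_ix_l).
\end{align*}
The identities of Schur and Littlewood \cite[I.5, Ex.\ 4 and 9(c)]{Macdonald} state that the product $\prod_i(1-x_i)\prod_{i<l}(1-x_ix_l)$ equals $\sum_{\alpha=\alpha'}(-1)^{(|\alpha|+d(\alpha))/2}s_\alpha$, and that its inverse equals $\sum_\beta s_\beta$. Substitute $-tx_i$ for $x_i$ in the first of these and $tx_i$ in the second.

\medskip
(2) Evaluate Lemma \ref{lem:Phi} at the two variables $v$ and $v^{-1}$. We find that the sum equals $s_\lambda(v,v^{-1},1,-1)$, which vanishes if $\lambda$ has more than four rows. We now derive the factorization of \cite{Marin} in the form needed here.

Use the bialternant formula. The rows of its numerator are $(v^l,v^{-l},1,(-1)^l)$ for $l=l_1,\dots,l_4$. By the same column operations in the numerator and the denominator, we replace the last two entries by $(1,0)$ for even $l$ and by $(0,1)$ for odd $l$. If all $l_i$ have the same parity, then the numerator has a zero column. Otherwise move the rows with even $l$ to the top, keeping the order within each parity. This multiplies the determinant by $(-1)^\iota$. Call the new determinant $\Delta$.

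If three of the $l_i$ have the same parity, expand along the column with a single nonzero entry. That entry is in position $(4,4)$ or $(1,3)$, so Vandermonde's formula gives
\[
\Delta=\det\big(v^l,v^{-l},1\big)_{l=a,b,c}=-\big\langle\tfrac{a-b}2\big\rangle\big\langle\tfrac{b-c}2\big\rangle\big\langle\tfrac{a-c}2\big\rangle .
\]
If two are even and two are odd, subtract the second row from the first and the fourth from the third. Then
\begin{align*}
\Delta&=(v^{-a}-v^{-a'})(v^b-v^{b'})-(v^a-v^{a'})(v^{-b}-v^{-b'})\\
&=\big\langle\tfrac{a-a'}2\big\rangle\big\langle\tfrac{b-b'}2\big\rangle\big\langle\tfrac{a+a'-b-b'}2\big\rangle .
\end{align*}
The denominator is the case $l=(3,2,1,0)$, where $\iota=3$ and $\Delta=-\langle1\rangle^3$. So it equals $\langle1\rangle^3$, and the claim follows.

\medskip
(3) Let $s_\lambda(x\,|\,y)$ be the image of $s_\lambda$ under $p_j\mapsto\sum x_i^j-\sum(-y_i)^j$. We need three facts about these hook Schur functions from \cite{BR}. First, $s_\mu(1\,|\,t)$ is $t^k(1+t)$ for $\mu=(n-k,1^k)$, and is zero if $\mu$ is not a hook. Second, $s_\lambda(x_1,x_2\,|\,y_1,y_2)=0$ if $\lambda_3>2$. Third, for $\lambda=(q,p,2^{d_2},1^{d_1})$ with $p\ge2$,
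\[
s_\lambda(x_1,x_2\,|\,y_1,y_2)=s_{(q-2,p-2)}(x_1,x_2)\,s_{(d_1+d_2,d_2)}(y_1,y_2)\prod_{i,j}(x_i+y_j).
\]

Let $\xi^2=-t$. Checking odd and even $j$ separately shows that $\Phi(p_j)(1\,|\,t)=p_j(1,t\,|\,\xi,-\xi)$. By Lemma \ref{lem:Phi},
\[
(1+t)\sum_k\tau\big((n-k,1^k),\lambda\big)t^k=s_\lambda(1,t\,|\,\xi,-\xi).
\]
This is zero if $\lambda_3>2$. Otherwise the first of the three factors above is $t^{p-2}(1+\dots+t^{q-p})$ and the last is $t(1+t)^2$. The middle one is $t^{d_2}(-t)^{d_1/2}$ for even $d_1$, and zero for odd $d_1$. Since $p-1+d_2+\frac{d_1}2=\frac{n-2-q+p}2$, we obtain the stated formula. \qed

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition \ref{prop:iso}, we may compute the two eigenspaces of $T$ in $\bigoplus_\kappa\cH_\kappa$. If $\kappa\ne\bar\kappa$, then $T$ interchanges $\cH_\kappa$ and $\cH_{\bar\kappa}$, so each eigenspace of their sum has the character of $H_\kappa$. If $\kappa=\bar\kappa$, then $\cH_\kappa\cong H^+_\kappa\otimes H^0_\kappa\otimes H^+_\kappa$, and $T$ swaps the outer factors. Its eigenspaces are $H^0_\kappa\otimes\Sym^2(H^+_\kappa)$ for $+1$ and $H^0_\kappa\otimes\Lambda^2(H^+_\kappa)$ for $-1$. Hence the two characters in \eqref{eq:chW} are those of the two modules \eqref{eq:main}. The $\ch L_e$ are linearly independent, so the claim follows.

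(2) By Pieri's rule, $s_{(n-m,1^m)}=\sum_{j=0}^m(-1)^{m-j}h_{n-j}e_j$. Apply $\Phi$, use Proposition \ref{prop:traces}(1), and take the coefficient of $s_\mu$. The sign of the term indexed by $\alpha\vdash j$ has exponent $m-j+\frac{j-d(\alpha)}2$, which has the same parity as $m+\frac{j+d(\alpha)}2$.

(3) By Proposition \ref{prop:traces}(2), we need the coefficient of $[w]$ in a product $[x][y][z]$ with $x,y>0$. As $[-z]=-[z]$, we may assume $z>0$. The top term $[x+y+z-2]$ of the product occurs in the sum of that proposition, so $x+y+z\equiv n+1\equiv w$ modulo $2$. Since $\mathrm{SL}_2$-modules are self-dual, the coefficient is the number of common terms of
\[
[x][y]=[|x-y|+1]+[|x-y|+3]+\dots+[x+y-1]
\]
and of the analogous expansion of $[z][w]$. This number is $N(x,y,z)$.

(4) If $\lambda$ is not a hook, read off the coefficient of $t^k$ in Proposition \ref{prop:traces}(3). The nonzero coefficients there are $1,2,\dots,2,1$ up to the common sign, and they are centered at $k=\frac{n-1}2$.

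If $\lambda=(n-m,1^m)$, we use part (2). Put $k'=\min(k,n-1-k)$. The self-transpose diagrams inside $\mu$ are $\emptyset$ and $\alpha=(j+1,1^j)$ for $0\le j\le k'$. For the latter, $\mu/\alpha$ is the disjoint union of a row of length $n-1-k-j$ and a column of length $k-j$. So $\sum_\beta c^\mu_{\alpha\beta}$ is $2$ for $j<k'$ and $1$ for $j=k'$. For $m\le2k'$ this gives
\[
\tau(\mu,\lambda)=(-1)^m\Big(1+2\sum_{0\le j<\lceil m/2\rceil}(-1)^{j+1}\Big)=(-1)^{m+\lceil m/2\rceil}=(-1)^{\lfloor m/2\rfloor}.
\]
For $m>2k'$ the bracket is replaced by $(-1)^{k'}+(-1)^{k'+1}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rule}]
By the Clebsch--Gordan rule, each of $H^-_\kappa,H^0_\kappa,H^+_\kappa$ is the direct sum of the modules $L_{\hgt(x)}$ over its walks $x$. So the tuples with a given $\kappa$ count the copies of $L_{n-2k}$ in $H_\kappa$. The first sum in \eqref{eq:main} therefore accounts for the orbits with $\kappa\ne\bar\kappa$.

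For $\kappa=\bar\kappa$ we have
\[
F(H^+_\kappa)\cong\bigoplus_{\{x,x'\},\ x\ne x'}L_{\hgt(x)}\otimes L_{\hgt(x')}\ \oplus\ \bigoplus_xF(L_{\hgt(x)}).
\]
The first of these sums accounts for the remaining two-element orbits. The second accounts for the fixed points, because the summand $L_h$ of $L_e\otimes L_e$ is symmetric if $2e-h\equiv0$ and antisymmetric if $2e-h\equiv2$ modulo $4$.

A configuration has at most $n^2$ parts in total, and $m^a_i\le n$ and $P^a_i\le5n$ for each of them. The required numbers $b(m,P,e)$ are differences of consecutive coefficients of Gaussian binomials, so they can be computed in time polynomial in $n$. Thus a tuple has a binary encoding of polynomial length, and membership in $\mathcal T(\mu,k)$ can be checked in polynomial time. Representing each two-element orbit by its lexicographically smaller member proves membership in $\#\mathsf P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
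By Theorem \ref{thm:main}(1),
\[
\sum_k\tau\big(\mu,(n-k,k)\big)[n-2k+1]=\sum_{\kappa=\bar\kappa}(\ch H^0_\kappa)(v)\,(\ch H^+_\kappa)(v^2).
\]
All weights of $H_\kappa$ are odd by Proposition \ref{prop:iso}, and those of $H^+_\kappa\otimes H^+_\kappa$ are even. So for $\kappa=\bar\kappa$, the character $\ch H^0_\kappa$ is a sum of terms $[2j]_v=[2]_v[j]_{v^2}$. By the Clebsch--Gordan rule in the variable $v^2$, multiplying by $(\ch H^+_\kappa)(v^2)$ again gives a sum of terms of this form. Hence all coefficients on the left are non-negative.
\end{proof}

\end{document}
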